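# Palindromes with at most three prime factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in every base $b\ge 6$, and in particular in base ten, there are infinitely many square-free palindromes with at most three prime factors. The previous bound was six. The main step is a Bombieri–Vinogradov theorem for palindromes whose exponent of distribution tends to the optimal value $1/2$ as $b\to\infty$. The previous exponent was $1/5$.

## 1. Introduction

It is conjectured that every base $b\ge2$ has infinitely many palindromic primes. The difficulty is sparseness: there are only about $\sqrt x$ palindromes up to $x$. The known results are as follows.

- Banks, Hart and Sakata [1] showed that almost all palindromes are composite.
- Col [2] obtained a positive exponent of distribution, and infinitely many palindromes with boundedly many prime factors (372 in base ten).
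- Tuxanidy and Panario [10] obtained the exponent $1/5$ and at most **six** prime factors, in every base. These are the best previous results.
- Johnston and Kerr [6] proved that there are infinitely many square-free palindromes. Tuxanidy [9] studied their distribution in progressions.

Fix $b\ge 2$, let $m$ be large, and put
$$x=b^{2m+1},\qquad W=b^3-b,\qquad w_0=b^m,\qquad w_i=b^{m+i}+b^{m-i}\quad(1\le i\le m).$$
The set $\mathcal P_m$ of palindromes with $2m+1$ digits consists of the numbers
$$n=\sum_{i=0}^m d_iw_i,\qquad 0\le d_i<b,\quad d_m\neq0 .$$
Let $\mathcal P_m^*$ be the set of those coprime to $W$. Palindromes of even length are multiples of $b+1$, so we ignore them. Define
$$\theta_b=\frac{\log\lfloor (b+1)^2/4\rfloor}{4\log b}\ \ge\ \frac12-\frac{\log 2}{2\log b}. \tag{1}$$
Some values, rounded down, are:

| $b$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 100 |
|---|---|---|---|---|---|---|---|---|---|---|
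| $\theta_b$ | .25 | .3154 | .3231 | .3413 | .3467 | .3562 | .3601 | .3662 | .3692 | .4258 |

Let $\Omega(n)$ count prime factors with multiplicity. Call $n$ *rough* if it has no prime factor below $x^\nu$, where $\nu>0$ is an absolute constant fixed in §5.

**Theorem 1.** *The following hold for all $m\ge m_0(b)$.*

1. *If $b\ge6$, then $\mathcal P_m$ contains $\gg_b x^{\theta_b}/\log x$ rough square-free numbers with $\Omega(n)\le3$.*
2. *If $b\ge31$, it contains $\gg_b\sqrt x/\log x$ such numbers.*
3. *If $b\ge3$, it contains $\gg_b\sqrt x/\log x$ rough numbers with $\Omega(n)\le4$. For $b=2$ the same holds with $\Omega(n)\le5$.*

For the distribution theorem, give $n=\sum d_iw_i$ the *tent weight*
$$T(n)=\prod_{i=0}^m\min(d_i+1,\ b-d_i).$$

**Theorem 2.** *Let $b\ge2$ and $\varepsilon>0$. There is $c=c(b,\varepsilon)>0$ such that the following hold for every set $\mathcal Q$ of integers in $[1,x]$ coprime to $W$.*

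1. *If $|\mathcal Q|\le x^{\theta_b-\varepsilon}$, then*
$$\sum_{q\in\mathcal Q}\max_{a}\Big|\sum_{n\in\mathcal P_m^*}T(n)\Big(\mathbf 1_{n\equiv a\ (q)}-\frac1q\Big)\Big|\ll_{b,\varepsilon} e^{-c\sqrt{\log x}}\sum_{n\in\mathcal P_m^*}T(n).$$
2. *The same estimate holds with $T(n)$ replaced by $1$ if $|\mathcal Q|\le x^{\theta_b'-\varepsilon}$, where*
$$\theta'_b=\max\Big(\frac14,\ \frac12-\frac{\log(4\log b)}{2\log b}\Big).$$

The hypothesis restricts the number of moduli, which may individually be as large as $x$. So the theorem also covers square moduli.

Both exponents tend to $1/2$, and no choice of nonnegative weights allows a larger exponent. Indeed, if $q>|\mathcal P_m|$ then some class modulo $q$ is empty. Hence the moduli in $(|\mathcal P_m|,2|\mathcal P_m|]$ already contribute a relative error $\gg_b1$.

We do not reach primes or products of two primes. A level of distribution below $x^{1/2}$ cannot by itself produce either; see the extremal example in [5, Chapter 5]. In this sense three is the limit of the method.

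**The method.** There are two new ingredients.

First, under the tent weight a random palindrome is a sum of two independent random variables, each uniform on about $x^{\theta_b}$ integers. For large $b$, each summand takes almost as many values as there are palindromes. Cauchy–Schwarz and the divisor bound then show that the relative error in Theorem 2 is at most $x^{o(1)}$, which only just fails to be useful.

Second, we turn this bound into a saving at an arbitrarily small cost in the exponent. Outside a very thin set of frequencies, the Fourier transform is exponentially small. If the digits are divided into many small blocks, then one block already gives an exponential saving. We use that block, which depends on the frequency, for the saving, and apply the divisor bound to all the other digits.

Some tools come from earlier work. A direct mean-square estimate like the one in Lemma 4 is used in [10], where the saving comes from high moments of a fixed block of digits. The relation between consecutive $w_i$ in Lemma 5 is the one exploited in [2] and [10]. Separating a thin set of exceptional frequencies is a familiar device in digit problems; see [8]. Apart from standard bounds for the divisor function and for primes, the only external result needed for Theorems 1 and 2 is Greaves's weighted sieve.

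**Notation.** We write $e(t)=e^{2\pi it}$, $\|t\|$ for the distance from $t$ to $\mathbb Z$, and $[h]=\{0,\dots,h-1\}$. The number of divisors of $n$ is $\tau(n)$, and the number of distinct prime factors is $\omega(n)$. The divisor bound gives
$$\tau^*:=\max_{n\le x}\tau(n)=e^{o(m)}.$$
Constants may depend on $b$ and on the fixed parameters $\varepsilon,\delta,\theta$. Note that $m\asymp\log x$.

## 2. Random palindromes

A *model* is a random integer
$$X=\sum_{i=0}^m D_iw_i,\qquad D_i=A_i+B_i,$$
where all the $A_i,B_i$ are independent and are uniform on sets $\mathcal A_i,\mathcal B_i\subseteq[b]$. For every $i$ we require that

- $\mathcal A_i+\mathcal B_i\subseteq[b]$;
- $\mathcal A_i+\mathcal B_i$ contains two digits whose difference is $1$ or $b-1$.

Every possible value of $D_i$ has probability at least $b^{-2}$. Since $X\equiv D_m\pmod b$, the condition $(X,W)=1$ forces $D_m\ne0$, and hence $X\in\mathcal P_m^*$. Put
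$$V=\prod_{i=0}^m|\mathcal A_i||\mathcal B_i|,\qquad 
\Delta(q)=\max_a\Big|\mathbb E\Big[\mathbf 1_{(X,W)=1}\Big(\mathbf 1_{X\equiv a\ (q)}-\frac1q\Big)\Big]\Big|.$$

**Theorem 3.** *Let $\varepsilon>0$. There is $c=c(b,\varepsilon)>0$ such that, uniformly over all models and all sets $\mathcal Q$ of integers in $[1,x]$ coprime to $W$,*
$$\sum_{q\in\mathcal Q}\tau(q)^2\Delta(q)\ll e^{-c\sqrt m}+x^\varepsilon|\mathcal Q|V^{-1/2}.$$

## 3. Proof of Theorem 3

For $I\subseteq\{0,\dots,m\}$ define
$$\varphi_i(t)=|\mathbb E\,e(tD_i)|,\qquad \Phi_I(\alpha)=\prod_{i\in I}\varphi_i(\alpha w_i),\qquad V_I=\prod_{i\in I}|\mathcal A_i||\mathcal B_i|.$$
Write $\Phi(\alpha)=|\mathbb E\,e(\alpha X)|$ for the product over all $i$. We have
$$\mathbf 1_{(n,W)=1}=\sum_{k\bmod W}\gamma_k\,e\Big(\frac{kn}W\Big),\qquad 
\mathbf 1_{n\equiv a\ (q)}-\frac1q=\frac1q\sum_{h=1}^{q-1}e\Big(\frac{h(n-a)}q\Big),$$
with $|\gamma_k|\le1$. It therefore suffices to prove the stated bound, for each integer $k$, for
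$$S=\sum_{q\in\mathcal Q}\frac{\tau(q)^2}{q}\sum_{h=1}^{q-1}\Phi\Big(\frac hq+\frac kW\Big).$$

### 3.1. Three lemmas

**Lemma 4.** *For every $I$ and every real $\beta$,*
$$\sum_{q\in\mathcal Q}\frac1q\sum_{h\bmod q}\Phi_I\Big(\frac hq+\beta\Big)\le\tau^*+\sqrt b\,|\mathcal Q|\,V_I^{-1/2}.$$

*Proof.* We may interchange $\mathcal A_i$ and $\mathcal B_i$ at any index. Go through $I$ in order, each time giving the larger set to the side whose product of cardinalities is currently smaller. The ratio of the two products stays in $[1/b,b]$. So we may assume that
$$V_1=\prod_{i\in I}|\mathcal A_i|\quad\text{and}\quad V_2=\prod_{i\in I}|\mathcal B_i|$$
are both at least $(V_I/b)^{1/2}$.

Let $Y_1=\sum_{i\in I}A_iw_i$ and $Y_2=\sum_{i\in I}B_iw_i$. By uniqueness of base-$b$ expansions, $Y_j$ is uniform on $V_j$ integers in $[0,x)$. By independence,
$$\Phi_I(\alpha)=|\mathbb E\,e(\alpha Y_1)|\,|\mathbb E\,e(\alpha Y_2)|\le\tfrac12|\mathbb E\,e(\alpha Y_1)|^2+\tfrac12|\mathbb E\,e(\alpha Y_2)|^2 .$$
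If $Y_j'$ is an independent copy of $Y_j$, orthogonality gives
$$\frac1q\sum_{h\bmod q}\big|\mathbb E\,e\big((h/q+\beta)Y_j\big)\big|^2
=\mathbb E\big[e(\beta(Y_j-Y_j'))\mathbf 1_{q\mid Y_j-Y_j'}\big]\le\mathbb P(Y_j\equiv Y_j'\bmod q).$$
Now sum over $q\in\mathcal Q$. The event $Y_j=Y_j'$ contributes $|\mathcal Q|/V_j$. Outside this event, $Y_j-Y_j'$ has at most $\tau^*$ positive divisors. ∎

Put
$$L=m-1,\qquad M=(b-1)(b^2-1)b^{m+1},\qquad G(\beta)=\sum_{0\le j<L}\|b^j\beta\|^2 .$$
Note that $W\mid M$, and that $M$ is coprime to every $q\in\mathcal Q$.

**Lemma 5.** *There is $c_1=c_1(b)>0$ such that $\Phi(\alpha)\le e^{-c_1G(M\alpha)}$ for all real $\alpha$.*

*Proof.* Let $D_i'$ be an independent copy of $D_i$. For some $g\in\{1,b-1\}$ we have $\mathbb P(|D_i-D_i'|=g)\ge2b^{-4}$. Since $1-\cos2\pi s\ge8\|s\|^2$,
$$\varphi_i(t)^2=\mathbb E\cos\big(2\pi t(D_i-D_i')\big)\le1-16b^{-4}\|gt\|^2 .$$
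Also $\|(b-1)t\|\le b\|gt\|$, so
$$\varphi_i(t)\le\exp\big(-8b^{-6}\|(b-1)t\|^2\big). \tag{2}$$
For $1\le i<m$ we have $bw_{i+1}-w_i=(b^2-1)b^{m+i}$. Hence
$$\|b^{i-1}M\alpha\|\le b\,\|(b-1)w_{i+1}\alpha\|+\|(b-1)w_i\alpha\| .$$
Squaring and summing gives
$$G(M\alpha)\le2(b^2+1)\sum_{i=1}^m\|(b-1)w_i\alpha\|^2.$$
The lemma follows from this and (2). ∎

**Lemma 6.** *For every $\delta>0$ there is $\eta=\eta(b,\delta)>0$ such that, for all $\ell\ge1$, the set*
$$E_\ell=\Big\{\beta\in[0,1):\ \sum_{0\le j<\ell}\|b^j\beta\|^2\le2\eta\ell\Big\}$$
*is covered by at most $b^{1+\delta\ell}$ intervals of length $b^{-\ell}$.*

*Proof.* Write $\beta=0.\beta_1\beta_2\ldots$ in base $b$. If $\beta_j\ne\beta_{j+1}$, then the fractional part of $b^{j-1}\beta$ lies in $[b^{-2},1-b^{-2}]$. So for $\beta\in E_\ell$, the string $\beta_1\ldots\beta_\ell$ has at most $2\eta b^4\ell$ changes of digit.

Let $0<s<1$. The sum of $s^{\text{number of changes}}$ over all strings of length $\ell$ is $b(1+(b-1)s)^{\ell-1}$. The number of strings arising from $E_\ell$ is therefore at most
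$$b\,(1+bs)^\ell s^{-2\eta b^4\ell}.$$
Choose $s$ with $1+bs\le b^{\delta/2}$, and then $\eta$ with $s^{-2\eta b^4}\le b^{\delta/2}$. Each string determines an interval of length $b^{-\ell}$. ∎

Fix $\delta=\min(\varepsilon/3,1/6)$ and take $\eta$ from Lemma 6. Call a pair $(h,q)$ *exceptional* if $G(Mh/q)\le\eta L$, and *ordinary* otherwise. Since $W\mid M$, Lemma 5 gives
$$\Phi(h/q+k/W)\le e^{-c_1G(Mh/q)}. \tag{3}$$

### 3.2. Ordinary pairs

Let $K=\lceil1/\delta\rceil$. Partition $\{0,\dots,m\}$ into $K$ blocks $J$, each with $|J|\le\delta m+2$.

Let $(h,q)$ be ordinary and put $\alpha=h/q+k/W$. By (3), $\prod_J\Phi_J(\alpha)\le e^{-c_1\eta L}$. So at least one block has $\Phi_J(\alpha)\le e^{-c_1\eta L/K}$, and consequently
$$\Phi(\alpha)\le e^{-c_1\eta L/K}\sum_J\Phi_{J^c}(\alpha).$$
We have $V_{J^c}^{-1/2}\le b^{|J|}V^{-1/2}\ll x^\delta V^{-1/2}$. By Lemma 4, the ordinary pairs contribute to $S$ an amount
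$$\ll e^{-c_1\eta L/K}(\tau^*)^2\big(\tau^*+x^\delta|\mathcal Q|V^{-1/2}\big).$$
The numbers $c_1,\eta,K$ do not depend on $m$, while $\tau^*=e^{o(m)}$. So this contribution is
$$\ll e^{-c_1\eta m/(2K)}+x^\delta|\mathcal Q|V^{-1/2}. \tag{4}$$

### 3.3. Exceptional pairs

Multiplication by $M$ permutes the nonzero classes modulo $q$. By (3), the exceptional pairs contribute at most
$$\sum_{q\in\mathcal Q}\frac{\tau(q)^2}q\sum_{\substack{1\le h<q\\ G(h/q)\le\eta L}}e^{-c_1G(h/q)}. \tag{5}$$
Let $q_0\ge2$ be the denominator of $h/q$ in lowest terms, and put $R=b^Lx^{-2\delta}$.

**Terms with $q_0>R$.** Here $q>R$ and $h/q\in E_L$. By Lemma 6, each $q$ has at most $b^{1+\delta L}(1+qb^{-L})$ such values of $h$. We have $b^L\le\sqrt x$, $(\tau^*)^2\ll x^{\delta/2}$ and $V^{1/2}\le b^{L+2}$. So these terms contribute
$$\ll x^\delta|\mathcal Q|\,(R^{-1}+b^{-L})\ll x^{3\delta}|\mathcal Q|V^{-1/2}. \tag{6}$$

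**Terms with $Q\le q_0<2Q$, where $2\le Q\le R$.** Let $\beta\in(0,1)$ be a reduced fraction with such a denominator, with $(q_0,W)=1$ and $G(\beta)\le\eta L$. We need three estimates.

(a) *The weight of $\beta$.* The total weight with which $\beta$ occurs in (5) is at most
$$\sum_{q\le x,\ q_0\mid q}\frac{\tau(q)^2}q\le\frac{\tau(q_0)^2}{q_0}\sum_{n\le x}\frac{\tau(n)^2}n\ll m^4Q^{\delta-1}.$$

(b) *The number of such $\beta$.* Let $\ell=\min(L,\lceil2\log_bQ\rceil)$. The range $0\le j<L$ contains at least $L/(2\ell)$ disjoint runs of $\ell$ consecutive indices. One of them contributes at most $2\eta\ell$ to $G(\beta)$. Thus $b^j\beta\bmod1$ lies in $E_\ell$ for some $0\le j<L$.

Multiplication by $b^j$ permutes the reduced fractions modulo $1$ with denominator $q_0$. Distinct fractions with denominators below $2Q$ are at least $(2Q)^{-2}$ apart. By Lemma 6, the number of $\beta$ is at most
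$$L\,b^{1+\delta\ell}(1+4Q^2b^{-\ell})\ll m\,Q^{2\delta}(1+Q^2b^{-L}).$$

(c) *The size of each term.* For every $j\ge0$ we have $\|b^j\beta\|\ge1/q_0$. Also $\|bt\|=b\|t\|$ whenever $\|t\|<1/(2b)$. Hence any $\lceil\log_bq_0\rceil+1$ consecutive indices include one with $\|b^j\beta\|\ge1/(2b)$. It follows that
$$e^{-c_1G(\beta)}\ll e^{-c_2m/\log Q}$$
for some $c_2=c_2(b)>0$.

Multiplying these three estimates and using $\delta\le1/6$, we find that this range of $q_0$ contributes
$$\ll m^5\big(Q^{-1/2}e^{-c_2m/\log Q}+Q^{1+3\delta}b^{-L}\big)\ll m^5\big(e^{-\sqrt{2c_2m}}+x^{-\delta/2}\big). \tag{7}$$
For the first term we used the arithmetic–geometric mean inequality in the exponent. For the second we used $Qb^{-L}\le x^{-2\delta}$ and $Q\le\sqrt x$.

Sum (7) over the $O(m)$ powers of two $Q\le R$, and add (4) and (6). This proves Theorem 3. ∎

## 4. Choosing the models

Call a model *admissible* if $\{0,1\}\subseteq\mathcal A_i+\mathcal B_i$ for $i=m$ and for all $i\le2b^2$.

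**Lemma 7.** *For an admissible model with $m>2b^2$, we have $\mathbb P\big((X,W)=1\big)\gg1$.*

*Proof.* Condition on $D_m=1$, which has probability at least $b^{-2}$ and gives $X\equiv1\pmod b$. Condition also on all the other digits, except $D_0$ and the $b^2$ digits $D_i$ with $i$ odd and $i<2b^2$.

For odd $i$ we have $w_i\equiv2b^{m+1}\pmod{b^2-1}$. Giving the free digits values in $\{0,1\}$, we can therefore make their contribution congruent to any number
$$b^m(d+2bh),\qquad d\in\{0,1\},\quad 0\le h\le b^2.$$
Since $b$ is a unit modulo $b^2-1$, these numbers cover all residue classes. So one choice gives $X\equiv1\pmod{b^2-1}$, and that choice has probability $\gg1$. ∎

### 4.1. The tent model

Let $u=\lfloor(b+1)/2\rfloor$ and $v=\lceil(b+1)/2\rceil$. Take $\mathcal A_i=[u]$ and $\mathcal B_i=[v]$ for all $i$. A digit $d$ has exactly $\min(d+1,b-d)$ representations as a sum from $[u]+[v]$. So this is an admissible model, and for $n\in\mathcal P_m$,
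$$\mathbb P(X=n)=\frac{T(n)}V\le v^{-m-1}\le x^{-\theta_b},\qquad V=(uv)^{m+1}\ge x^{2\theta_b}. \tag{8}$$

*Proof of Theorem 2(1).* Apply Theorem 3 to the tent model with $\varepsilon/2$ in place of $\varepsilon$, and use (8) and Lemma 7. ∎

### 4.2. The uniform measure as an average of models

Let $H$ be the power of two with $2H\le b+1<4H$.

**Lemma 8.** *Choose a pair of sets $(\mathcal A,\mathcal B)$ at random as follows.*

- *With probability $(b+1-H)/b$, take $\mathcal A=[H]$ and $\mathcal B=[b+1-H]$.*
- *For each $h\in\{1,2,4,\dots\}$ with $h<H$, with probability $h/b$, take $\mathcal A=[h]$ and $\mathcal B=[h]\cup([h]+b+1-2h)$.*

*Then choose $A\in\mathcal A$ and $B\in\mathcal B$ uniformly and independently. The sum $A+B$ is uniform on $[b]$. Each of the pairs satisfies the two conditions in the definition of a model.*

*Proof.* For $d\in[b]$ put $z=\min(d+1,b-d)$ and $F_h(d)=\min(z,h)/h$.

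For the first pair, the law of $A+B$ is $F_H/(b+1-H)$. For the pair indexed by $h$ we have $4h\le b+1$, and the law consists of two disjoint tents, one at each end of $[b]$. Its value at $d$ is
$$\frac{\max(0,\min(z,2h-z))}{2h^2}=\frac{F_h(d)-F_{2h}(d)}h .$$
The average law is therefore
$$\frac1b\Big(F_H+\sum_h(F_h-F_{2h})\Big)=\frac{F_1}b=\frac1b.$$
Finally, every sumset $\mathcal A+\mathcal B$ lies in $[b]$ and contains both $0$ and $b-1$. ∎

*Proof of Theorem 2(2).* The model with $\mathcal A_i=[b]$ and $\mathcal B_i=\{0\}$ has uniform digits and $V=b^{m+1}\ge\sqrt x$. Lemma 7 gives $|\mathcal P_m^*|\gg b^{m+1}$, and Theorem 3 gives the exponent $1/4$.

For the other exponent, choose the pairs $(\mathcal A_i,\mathcal B_i)$ independently as in Lemma 8. The average of the resulting models has independent uniform digits. By the triangle inequality, the bound of Theorem 3 holds for uniform digits with $V^{-1/2}$ replaced by its mean. That mean is $\kappa^{m+1}$, where
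$$\kappa=\mathbb E\,(|\mathcal A||\mathcal B|)^{-1/2}=\frac1b\Big(\sqrt{\frac{b+1-H}H}+\frac{\log_2H}{\sqrt2}\Big)\le\frac1b\Big(\sqrt3+\frac{\log_2b}{\sqrt2}\Big)\le\frac{4\log b}b .$$
This gives the second exponent in the definition of $\theta_b'$. ∎

For lower bounds we can use the typical size of $V$, which gives a better exponent than the mean of $V^{-1/2}$. For the random pair of Lemma 8, define
$$\vartheta_b=\frac{\mathbb E\log(|\mathcal A||\mathcal B|)}{4\log b}
=\frac{(b+1-H)\log\big(H(b+1-H)\big)+2H\log H-3(H-1)\log2}{4b\log b}. \tag{9}$$
Here we used $\sum_hh\log(2h^2)=2H\log H-3(H-1)\log2$.

**Lemma 9.** *We have $\vartheta_2=1/4$. Also $\vartheta_b>0.26$ for $b\ge3$, and $\vartheta_b>0.3418$ for $b\ge31$.*

*Proof.* Put $B=b+1$ and $t=H/B\in(1/4,1/2]$. The numerator on the right of (9) equals $2B\log B+Bf(t)+3\log2$, where
$$f(t)=(1+t)\log t+(1-t)\log(1-t)-3t\log2 .$$
On $[1/4,1/2]$ we have $f''(t)=1/(t(1-t))-1/t^2\le0$. The endpoint values are $-2.468\ldots$ and $-2.426\ldots$, so $f\ge-5/2$ on this interval. Since $s(2\log s-5/2)$ increases for $s\ge2$, we obtain
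$$\vartheta_b\ge\frac12-\frac5{8\log b}.$$
This exceeds $0.26$ for $b\ge14$ and exceeds $0.3418$ for $b\ge52$.

The remaining cases follow by evaluating (9). We get $\vartheta_2=1/4$. The least value for $3\le b\le13$ is $\vartheta_3=0.2628\ldots$. The least value for $31\le b\le51$, where $H=16$, is $\vartheta_{31}=0.3434\ldots$. ∎

## 5. Sieving

We use the following case of Greaves's weighted linear sieve [3], [4, Theorem 1]. The general statement, with the numerical constants, is also recorded in [7, §3]. Greaves's theorem allows any degree up to $r-\delta_r$, where $\delta_3=0.074267$, $\delta_4=0.103974$ and $\delta_5=0.1249$. We use the slightly smaller values
$$\Lambda_3=2.9257,\qquad\Lambda_4=3.896,\qquad\Lambda_5=4.875 .$$

**Theorem (Greaves).** *There is an absolute constant $\nu_0>0$ with the following property. Fix $W$ and $r\in\{3,4,5\}$, and let $y$ be large. Let $Z$ be a uniformly chosen term of a finite sequence of positive integers, with repetitions allowed, all coprime to $W$ and at most $y^{\Lambda_r}$. Suppose that, for every $A>0$,*
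$$\sum_{\substack{d\le y\\(d,W)=1}}\mu^2(d)\,3^{\omega(d)}\Big|\mathbb P(Z\equiv0\bmod d)-\frac1d\Big|\ll_A(\log y)^{-A}.$$
*Then, with probability $\gg1/\log y$, the number $Z$ has no prime factor below $y^{\nu_0}$ and has at most $r$ prime factors. Here primes below $y$ are counted once, and the others with multiplicity.*

Set $\nu=\nu_0/5$ in the definition of rough.

**Proposition 10.** *Let $r\in\{3,4,5\}$ and $1/\Lambda_r<\theta<1/2$. For large $m$, uniformly over admissible models with $V\ge x^{2\theta}$,*
$$\mathbb P\big(X\in\mathcal P_m^*,\ X\text{ is rough},\ \Omega(X)\le r\big)\gg\frac1{\log x}.$$
*If $r=3$, we may also require $X$ to be square-free.*

*Proof.* Choose $\varepsilon>0$ with $\theta-2\varepsilon>1/\Lambda_r$, and put $y=x^{\theta-2\varepsilon}$. For every set $\mathcal Q$ of at most $y$ moduli in $[1,x]$ coprime to $W$, Theorem 3 gives
$$\sum_{q\in\mathcal Q}\tau(q)^2\Delta(q)\ll e^{-c\sqrt m}. \tag{10}$$

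Let $Z$ be $X$ conditioned on $(X,W)=1$. It is a uniformly chosen term of a finite sequence indexed by choices of the $A_i$ and $B_i$, and $Z\le x\le y^{\Lambda_r}$. By Lemma 7,
$$|\mathbb P(Z\equiv0\bmod d)-1/d|\ll\Delta(d).$$
So (10) verifies the hypothesis of Greaves's theorem. Thus, with probability $\gg1/m$, the number $X$ is coprime to $W$, is rough, and has at most $r$ prime factors in the sense of that theorem. It remains to remove repeated factors.

*Squares of primes up to $y$.* Apply (10) to the moduli $p^2$ with $x^\nu\le p\le y$. There are at most $y$ of them, and each is at most $x$. Therefore
$$\sum_{x^\nu\le p\le y}\mathbb P\big((X,W)=1,\ X\equiv0\bmod p^2\big)\ll x^{-\nu}+e^{-c\sqrt m}=o(1/m).$$
After discarding this event we have $\Omega(X)\le r$. This proves the first assertion.

*Squares of primes above $y$, when $r=3$.* Now $y>x^{1/3}$. Suppose that $(X,W)=1$ and $X=sp^2$ with $p>y$. Then $(s,W)=1$ and $s\le x/y^2\le y$.

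Let $N$ be the product of the first $\lceil3\log_2m\rceil$ primes exceeding $b+1$. Then $(N,W)=1$ and $N\le\exp(O(\log^2m))$. In particular $p\nmid N$. The squares of units modulo $N$ occupy at most $N2^{-\omega(N)}\le N/m^3$ classes. Hence, for each $s$, the number $X=sp^2$ lies in one of at most $N/m^3$ specified classes modulo $sN$.

Apply (10) to the moduli $sN$. The probability of the event under consideration is at most
$$\sum_{\substack{s\le y\\(s,W)=1}}\frac N{m^3}\Big(\frac1{sN}+\Delta(sN)\Big)\ll\frac1{m^2}+Ne^{-c\sqrt m}=o(1/m).$$
After discarding this event too, $X$ is square-free. ∎

*Proof of Theorem 1.* We have
$$1/\Lambda_3<0.3418,\qquad1/\Lambda_4<0.26,\qquad1/\Lambda_5<1/4 .$$

For part 1, the table and (1) show that $0.3418<\theta_b<1/2$ for all $b\ge6$. Apply Proposition 10 to the tent model, with $r=3$ and $\theta=\theta_b$. By (8), each palindrome has probability at most $x^{-\theta_b}$. So there are $\gg x^{\theta_b}/\log x$ palindromes of the required kind.

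For part 2, take $r=3$. For part 3, take $r=4$ if $b\ge3$ and $r=5$ if $b=2$. In each case Lemma 9 lets us fix $\theta<1/2$ with $1/\Lambda_r<\theta<\vartheta_b$.

Put $(\mathcal A_i,\mathcal B_i)=([b],\{0\})$ for $i\le2b^2$ and for $i=m$. Choose all the other pairs independently as in Lemma 8. Every resulting model is admissible. By the law of large numbers, $\log V/\log x\to2\vartheta_b$ in probability. So, for large $m$, we have $V\ge x^{2\theta}$ with probability at least $1/2$.

Apply Proposition 10 to each model with $V\ge x^{2\theta}$, and average over the choice of model. The averaged law has independent uniform digits, so it gives each element of $\mathcal P_m$ probability $b^{-m-1}$. Hence the number of palindromes of the required kind is
$$\gg\frac{b^{m+1}}{\log x}\gg\frac{\sqrt x}{\log x}.\qquad∎$$

**Remark.** The palindromes in part 3 can also be taken square-free. We may choose $y>x^{0.24}$ in the proof. By [6, Theorem 2.5], for some $\delta>0$ only $O(x^{1/2-\delta})$ elements of $\mathcal P_m^*$ are divisible by the square of an integer exceeding $x^{0.24}$.
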